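\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Einstein metrics with bidimensional Killing leaves\\ and a compact space of leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the Lorentzian Einstein metrics, of any dimension and with any
cosmological constant, that are invariant under the non-Abelian bidimensional
group, have a compact space of leaves, and satisfy two causality conditions.
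Nothing is assumed about the distribution orthogonal to the leaves, and no
horizon is assumed to exist. Every such metric has a third Killing field and is
the near-horizon geometry of an extremal horizon. The result needs only the null
convergence condition, and the two causality conditions are necessary for it. In
dimension four the Einstein metrics of this class are listed.

\textit{Keywords:} Einstein metrics, Killing vectors, Cauchy horizons.
\textit{MSC:} 53C25, 53C50, 83C20.
\end{abstract}

\section{Introduction}

This paper deals with Lorentzian metrics whose Killing fields include the
non-Abelian bidimensional Lie algebra $\mathcal{G}_2$. Sparano, Vilasi and
Vinogradov \cite{SVV} found the local Ricci-flat $4$-metrics with this symmetry
under two assumptions:
\begin{description}
\item[I.] the fields of $\mathcal{G}_2$ span a distribution $\mathcal{D}$ of rank two,
\item[II.] its orthogonal $\mathcal{D}^{\bot}$ is integrable and complementary to it.
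\end{description}
When $[\mathcal{G}_2,\mathcal{G}_2]$ is not null, their metrics are warped
products and have a third Killing field. Assumption II is a strong one. It
excludes, for instance, the throat of the extremal Kerr solution.

We show that both parts of II can be dropped when the space of leaves is compact
and the causal structure is regular. The restrictions to dimension four and to
vacuum can then be dropped too. Let $G$ be the group of orientation-preserving
affine maps of the line. Our assumptions on a spacetime $(M,g)$ are the following.
\begin{description}
\item[H1.] $G$ acts on $M$ freely and properly by isometries, and the space of
Killing leaves $\Sigma=M/G$ is compact.
\item[H2.] $\Ric(V,V)\geq0$ for every null vector $V$.
\item[H3.] The $G$-invariant metrics sufficiently $C^0$-close to $g$ have no
closed timelike curves.
\item[H4.] Each Killing leaf can be reached from each Killing leaf along a
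future-directed timelike curve.
\end{description}
Every Einstein metric satisfies the null convergence condition H2. Condition H3
is the invariant version of stable causality. Condition H4 is automatic when the
leaves are timelike, but it also allows spacelike and degenerate leaves.

The main result, Theorem \ref{main}, says that under H1 and H2 the conditions H3
and H4 hold if and only if $M=\R\times\R_+\times N$, with a standard action of $G$, and
\begin{equation}\label{nf}
g=\Gamma\left(2\,dv\,d\rho+A\rho^2dv^2\right)
+\gamma_{ij}\left(dx^i+\rho K^i dv\right)\left(dx^j+\rho K^j dv\right).
\end{equation}
Here $A$ is a constant, $(N,\gamma)$ is a compact Riemannian manifold, $K$ is a
Killing field of $\gamma$, and $\Gamma$ is a positive $K$-invariant function on
$N$. Such a metric always has a third Killing field.

Earlier work without assumption II follows three lines.
\begin{itemize}
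\item \textit{Degenerate leaves.} Local Ricci-flat $4$-metrics all of whose leaves
are degenerate were studied in \cite{CV,Ba}.

\item \textit{Near-horizon geometries.} These are the special $G$-invariant metrics
\begin{equation}\label{nhg}
2\,dv\,dr+r^2F_0\,dv^2+2r\,h\,dv+\gamma ,
\end{equation}
where the function $F_0$, the $1$-form $h$ and the metric $\gamma$ are given on a
compact manifold \cite{KL}. Their reduction to (\ref{nf}) was proved in
\cite{KLR} under additional rotational symmetries. Dunajski and Lucietti
\cite{DL} (see also \cite{CDKL}) removed these symmetries in the Einstein case.
Colling \cite{Co} needed only H2, and Kami\'nski and Szereszewski \cite{KS} gave a
geometric proof of his theorem. These are the results closest to ours. They all
start from (\ref{nhg}), which already contains an extremal Killing horizon $r=0$
and a foliation $v=\mathrm{const}$ by totally geodesic null hypersurfaces. We
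derive both structures. The reduction of (\ref{nhg}) to (\ref{nf}) is then a
special case of our theorem (Remark \ref{special}).

\item \textit{Scale and conformal invariance.} In holography the extension of
$\mathcal{G}_2$ to $so(2,1)$ expresses that scale invariance implies conformal
invariance on a one-dimensional boundary; see \cite{Na} for the general problem.
Chawla and Flory \cite{CF} proved a statement of this kind for Poincar\'e
invariant boundaries of dimension at least two, with one compact extra dimension.
\end{itemize}

The new step is in Sections \ref{time} and \ref{hor}. We show that the quotient of
$M$ by one dilation contains a compact Cauchy horizon. By a theorem of Larsson and
Minguzzi this horizon is smooth and totally geodesic, and we prove that its
translates foliate $M$. Section \ref{ricci} then leads to (\ref{nf}), and Section
\ref{ein} treats the Einstein equations. The theorem is global and Lorentzian, so
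it does not replace the local formulas of \cite{SVV}. Section \ref{sharp} shows
that it fails without compactness, and also without H3.

We use the following conventions.
\begin{itemize}
\item Manifolds are smooth, connected and without boundary. A \textit{spacetime}
is a time-oriented manifold of signature $(-,+,\dots,+)$ and dimension at least $3$.
\item $p\ll q$ means that a future-directed timelike curve goes from $p$ to $q$.
The symbols $I^{\pm}$, $D^+$, $H^+$ have their usual meaning \cite[Ch.~14]{ON}.
\item An element $a\in G$ is the map $s\mapsto\lambda_as+b_a$ with $\lambda_a>0$.
The Killing fields $X$ and $Y$ generate the dilations $s\mapsto e^{\sigma}s$ and
the translations $s\mapsto s+\sigma$, so that $[X,Y]=-Y$.
\item \textit{Invariant} means $G$-invariant, and \textit{Killing leaves} are the
orbits of $G$.
\item $\nabla$ is the connection of $g$, and
$R(V,W)=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$. The operators $\grad$, $\dv$,
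$\Hess$, $\Delta$ are those of the spacelike submanifold $N$ under discussion.
\end{itemize}

\section{Time functions adapted to the group}\label{time}

From now on H1 is assumed. Since $G$ is contractible, the principal bundle
$M\to\Sigma$ is trivial. Hence there are functions $t$ and $z>0$ with
\begin{equation}\label{tz}
t(ap)=\lambda_at(p)+b_a,\qquad z(ap)=\lambda_az(p).
\end{equation}
Any such pair identifies $M$ with $\R\times\R_+\times\Sigma$, and then
$Y=\partial_t$, $X=t\partial_t+z\partial_z$. The forms $dt/z$ and $dz/z$ are
invariant. So is the complete Riemannian metric $(dt^2+dz^2)/z^2+g_\Sigma$, where
$g_\Sigma$ is any Riemannian metric on $\Sigma$. We denote its norm by $\|\cdot\|$.

An invariant object is determined by its values on the compact set $\{t=0,z=1\}$.
All uniform bounds below come from this fact. In particular, invariant vector
fields are complete, and their flows commute with $G$.

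\begin{lemma}\label{leaves}
If the Killing leaves are timelike, then H4 holds.
\end{lemma}

\begin{proof}
A partition of unity on $\Sigma$ gives an invariant future timelike field $T$
tangent to the leaves. Given two points of $\Sigma$, choose a vector field on
$\Sigma$ whose time-one flow takes the first to the second, and an invariant lift
$V$ of it. For large $k$ the field $V+kT$ is future timelike and has the same
projection.
\end{proof}

The next lemma is an elementary case of the description of subsemigroups of
solvable groups \cite{HHL}.

\begin{lemma}\label{semi}
Let $\mathcal{S}\subset G$ be an open subsemigroup not containing the identity.
There are $\kappa\in\{0,1,-1\}$ and $s_0\in\R$, not both zero, such that the action
$a\cdot s=\lambda_as+\kappa b_a$ satisfies $a\cdot s_0\geq s_0$ for all
$a\in\mathcal{S}$.
\end{lemma}

\begin{proof}
If $\lambda_a\geq1$ on $\mathcal{S}$, take $\kappa=0$, $s_0=1$. If
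$\lambda_a\leq1$ on $\mathcal{S}$, take $\kappa=0$, $s_0=-1$. Suppose that neither
case occurs.

The translations in $\mathcal{S}$ form an open subsemigroup of $\R$ without $0$.
They all have the same sign, for otherwise two of opposite signs would have a
rational ratio. We may suppose that none is negative and take $\kappa=1$. The
other case follows by the automorphism $b\mapsto-b$ and gives $\kappa=-1$.

Let $a,a'\in\mathcal{S}$ with $\lambda_a<1<\lambda_{a'}$, and let $s,s'$ be their
fixed points. Changing $\lambda_{a'}$ slightly and keeping $s'$, we can arrange
that $\lambda_a^k\lambda_{a'}^l=1$ for some positive integers $k,l$. Evaluation at
$s'$ shows that $a^ka'^{\,l}$ is the translation by $(1-\lambda_a^k)(s-s')$. Hence
$s>s'$. So there is an $s_0$ with $s'\leq s_0\leq s$ for all such pairs. Every
contraction, expansion and translation in $\mathcal{S}$ then maps $s_0$ into
$[s_0,\infty)$.
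\end{proof}

\begin{definition}
An \textit{adapted time} is a smooth function $t$ that satisfies (\ref{tz}) and
has a timelike gradient.
\end{definition}

The following is an equivariant counterpart of Hawking's theorem on time
functions \cite{Ha}.

\begin{proposition}\label{adapted}
If H3 and H4 hold, there is an adapted time. Conversely, the existence of an
adapted time implies H3.
\end{proposition}

\begin{proof}
If $t$ is an adapted time, then $z^{-2}g^{-1}(dt,dt)$ is a negative function on
$\Sigma$. It stays negative for nearby invariant metrics, and H3 follows.

Now assume H3 and H4. Fix an invariant timelike field $T$ and put
$g_\varepsilon=g-\varepsilon\,g(T,\cdot)^2$. The cones of $g_\varepsilon$ widen
strictly as $\varepsilon$ grows. Choose $\varepsilon>0$ such that
$g_{2\varepsilon}$ has no closed timelike curves. In this proof $\ll$ refers to
$g_{2\varepsilon}$.

Fix $p\in M$. Lemma \ref{semi} applies to $\mathcal{S}=\{a:p\ll ap\}$. With its
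notation, define
\[
U(q)=\inf\{a\cdot s_0:\ q\ll ap\}.
\]
By H4 there are $a_0,a_1$ with $a_0p\ll q\ll a_1p$. If $q\ll ap$, then
$a_0^{-1}a\in\mathcal{S}$, so $a\cdot s_0\geq a_0\cdot s_0$. Thus
$a_0\cdot s_0\leq U\leq a_1\cdot s_0$ near $q$. It follows that $U$ is locally
bounded, and that for $\kappa=0$ it has everywhere the sign of $s_0$. By its
definition $U$ is upper semicontinuous, $U(aq)=a\cdot U(q)$, and $U(q)\leq U(q')$
whenever $q\ll q'$.

To smooth $U$, take invariant fields $V_1,\dots,V_k$ spanning $TM$. Let
$\psi_\sigma$, $\sigma\in\R^k$, be the composition of their flows for the times
$\sigma_1,\dots,\sigma_k$. On a small ball about $0$, independent of $q$, the map
$\sigma\mapsto\psi_\sigma(q)$ is a submersion, and $\psi_\sigma$ sends future
causal vectors of $g_\varepsilon$ to future timelike vectors of
$g_{2\varepsilon}$. Let $\nu$ be a smooth probability density supported in this
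ball, and put
\[
\widetilde U(q)=\int U(\psi_\sigma(q))\,\nu(\sigma)\,d\sigma .
\]
Integration along the fibres of the submersion writes $\widetilde U$ as the
integral of $U$ against a smooth kernel, so $\widetilde U$ is smooth. It satisfies
$\widetilde U(aq)=a\cdot\widetilde U(q)$, and $d\widetilde U\geq0$ on the future
cone of $g_\varepsilon$.

We have $Y\widetilde U=\kappa$, and $X\widetilde U=\widetilde U\neq0$ if
$\kappa=0$. So $d\widetilde U$ never vanishes. It is therefore positive in the
interior of the future cone of $g_\varepsilon$, and $\widetilde U$ has a timelike
gradient for $g$. If $\kappa=\pm1$, then $\kappa\widetilde U$ is an adapted time.
If $\kappa=0$, take any $t$ satisfying (\ref{tz}). The forms $dt/z$ and
$d\widetilde U/z$ are invariant, so $t+k'\widetilde U$ is an adapted time for
large $k'$.
\end{proof}

\section{An invariant foliation by null hypersurfaces}\label{hor}

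In this section and in the computations of the next one we assume H1--H4. We fix
an adapted time $t$ and orient $M$ so that $t$ increases to the future. By
compactness there is a constant $c>0$ such that
\begin{equation}\label{steep}
dt(V)\geq cz\|V\|\geq c\,|dz(V)|
\end{equation}
for every future causal vector $V$.

Our assumptions are unchanged if we reverse the time orientation, replace $t$ by
$-t$, and compose the action with the automorphism $b\mapsto-b$ of $G$. We call
this operation \textit{time reversal}. It preserves $X$ and changes $Y$ into $-Y$.

\subsection{A compact Cauchy horizon}

\begin{lemma}\label{escape}
After a time reversal if necessary, there is a constant $C$ with the following
property. From each $q\in M$ there starts a past-inextendible timelike curve along
which $t\geq t(q)-Cz(q)$.
\end{lemma}

\begin{proof}
Fix $p\in M$. By H4 the open set $\{a:p\ll ap\}$ is not empty, so it contains an
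element with $\lambda_a\neq1$. Passing to $a^{-1}$ or reversing time, we obtain an
$a$ with $ap\ll p$ and $\lambda_a<1$. Take a past-directed timelike curve from $p$
to $ap$ and continue it by its images under $a,a^2,\dots$. Along the resulting
curve $z\to0$, so it is past-inextendible. Along it $t$ decreases to the fixed
point of $a$, and so is bounded below.

By symmetry such a curve starts from each point $p'$ of the leaf of $p$. By H4 the
sets $I^+(p')$ cover $M$, and finitely many of them cover $\{t=0,z=1\}$. This gives
the assertion, with one constant $C$, for the points of that set. The action of
$G$ extends it to $M$.
\end{proof}

We use the following theorem of Larsson \cite{La} and Minguzzi \cite{Mi}.
\begin{quote}
\textit{Let $S$ be a closed acausal hypersurface without edge in a smooth
spacetime satisfying H2. If $H^+(S)$ is compact and not empty, it is a smooth,
embedded, totally geodesic null hypersurface.}
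\end{quote}
Compactifying a given horizon by a discrete group of isometries is a known device
\cite{FRW}. Here the quotient is used to produce a smooth horizon.

\begin{proposition}\label{cauchy}
Let $S=\{t=0\}$. Then $H^+(S)$ is a non-empty, closed, smooth, totally geodesic
null hypersurface. It is preserved by the dilations and lies in the region
$cz\leq t\leq Cz$.
\end{proposition}

\begin{proof}
The hypersurface $S$ is closed, acausal and without edge. It is preserved by the
dilations, and hence so is the closed set $H^+(S)$. By Lemma \ref{escape}, the open
set $\{t>Cz\}$ does not meet $D^+(S)$.

Let $0<t(q)<cz(q)$, and consider a past-inextendible causal curve from $q$. By
(\ref{steep}), $cz-t\geq cz(q)-t(q)>0$ along it. If $t$ stayed positive, $z$ would
be bounded away from zero, and (\ref{steep}) would give the curve a finite length
in a complete Riemannian metric. This is impossible, so the curve meets $S$. Thus
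the open set $\{0<t<cz\}$ lies in $D^+(S)$, and $\{0\leq t<cz\}$ does not meet
$H^+(S)$. This proves the two bounds.

The connected set $\{t>0\}$ contains both interior and exterior points of
$D^+(S)$. Since $\partial D^+(S)=S\cup H^+(S)$, the horizon is not empty.

Let $\widehat M$ be the quotient of $M$ by the group generated by $s\mapsto2s$. It
is a spacetime satisfying H2, and $M\to\widehat M$ is a covering. The image
$\widehat S$ of $S$ is a compact spacelike hypersurface whose full preimage is $S$.
Lifting causal curves, we see that $\widehat S$ is acausal and that $D^+(S)$ is the
preimage of $D^+(\widehat S)$. Hence $H^+(S)$ is the preimage of $H^+(\widehat S)$.
The latter is closed and lies in the image of the compact set
$\{1\leq z\leq2,\ cz\leq t\leq Cz\}$. So it is compact, and the quoted theorem
applies.
\end{proof}

\subsection{Transversality to the translations}

Let $\ell$ be a nowhere vanishing null field tangent to a totally geodesic null
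hypersurface $\cH$. Then $\nabla_V\ell=\omega(V)\ell$ for $V$ tangent to $\cH$,
where $\omega$ is a $1$-form on $\cH$. The first part of the next lemma is
standard (see \cite{KS}). The second is the maximum principle for the stability
operator of \cite{AMS}.

\begin{lemma}\label{null}
(i) If H2 holds, then $i_\ell\,d\omega=0$.

(ii) Let $N$ be a connected spacelike hypersurface of $\cH$, and let $Y$ be a
Killing field such that $E=-g(Y,\ell)\geq0$ on $N$. Then either $E>0$ on $N$, or
$E=0$ on $N$.
\end{lemma}

\begin{proof}
For $V,W$ tangent to $\cH$ we have
\begin{equation}\label{curv}
R(W,V)\ell=d\omega(W,V)\,\ell .
\end{equation}
For arbitrary $W$ the vector $R(W,V)\ell$ is orthogonal to $\ell$, and so is tangent
to $\cH$. Taking the trace in $W$ gives $\Ric(V,\ell)=d\omega(\ell,V)$. In
particular $\Ric(\ell,\ell)=0$. By H2, $\ell$ is then a minimum point of the
quadratic form $\Ric$ on the null cone. The tangent space of the cone at $\ell$ is
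$T\cH$, so $\Ric(V,\ell)=0$. This proves (i).

For (ii) put $\eta(V)=-g(\nabla_VY,\ell)$. Then $\eta=dE-E\omega$ and
$\eta(\ell)=0$. Let $e_i$ be a local orthonormal frame of $N$. The normal part of
$\nabla_{e_i}e_i$ is a multiple of $\ell$. The Killing identity
$\nabla^2_{V,W}Y=R(V,Y)W$ therefore gives, on $N$,
\[
\dv\eta=\langle\omega,\eta\rangle+\sum_i g(R(e_i,Y)\ell,e_i).
\]
By (\ref{curv}) the form $W\mapsto\sum_i g(R(e_i,W)\ell,e_i)$ vanishes on $T\cH$.
So it equals $-\mu\,g(W,\ell)$ for a smooth function $\mu$ on $N$, and
\[
\dv(dE-E\omega)-\langle\omega,dE-E\omega\rangle-\mu E=0 .
\]
This is a homogeneous linear elliptic equation. The strong maximum principle for
non-negative solutions gives (ii).
\end{proof}

Fix a component $\cH$ of $H^+(S)$ and put $N=\cH\cap\{t=1\}$. By Proposition
\ref{cauchy}, $N$ is a compact spacelike submanifold. The dilations identify $\cH$
with $\R_+\times N$, so $N$ is connected.

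\begin{proposition}\label{fol}
The field $Y$ is transversal to $\cH$, and each of its orbits meets $\cH$ exactly
once. Thus the translates of $\cH$ foliate $M$ by totally geodesic null
hypersurfaces.
\end{proposition}

\begin{proof}
Let $\tau_b$ be the translation by $b$, and let $\ell$ be future-directed. For
$b>0$, the map $\tau_b$ sends a past-inextendible causal curve contained in
$\{t>0\}$ to another such curve. Hence $\tau_{-b}$ maps $D^+(S)\cap\{t>b\}$ into
$D^+(S)$. For $q\in\cH$ and small $b>0$ it follows that
$\tau_{-b}q\in\overline{D^+(S)}$.

By the definition of $H^+(S)$, the set $\overline{D^+(S)}$ does not meet
$I^+(\cH)$. So $-Y$ cannot point strictly to the future side of $\cH$, which means
that $E=-g(Y,\ell)\geq0$.

The dilations preserve the direction of $Y$. By Lemma \ref{null}(ii), $Y$ is
therefore either everywhere transversal or everywhere tangent to $\cH$. In the
second case the closed hypersurface $\cH$ would be preserved by all translations,
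contrary to $t>0$ on $\cH$. Hence $E>0$.

The projection of $\cH$ along $Y$ to $\R_+\times\Sigma$ is thus a local
diffeomorphism. It is proper because $cz\leq t\leq Cz$ on $\cH$, so it is a finite
covering. The points that have the least value of $t$ in their fibre form an open
and closed subset of $\cH$. As $\cH$ is connected, the covering has one sheet.
\end{proof}

\section{The null components of the Ricci tensor}\label{ricci}

\subsection{The first null direction}

Normalize $\ell$ on $\cH$ by $\ell(t)=t$. By (\ref{steep}) we have
$\|\ell\|\leq C/c$, so $\ell$ is complete. Its flow gives coordinates
$(t,x)\in\R_+\times N$ on $\cH$ in which $\ell=t\partial_t$. Since $\cH$ is totally
geodesic, $g$ induces on it a metric $\gamma$ of $N$ that does not depend on $t$.
The field $X$ is tangent to $\cH$ and commutes with $\ell$. Therefore
\[
X|_{\cH}=t\partial_t+J,
\]
where $J$ is a Killing field of $(N,\gamma)$. Let $\Phi_\sigma$ be its flow.

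From $[X,Y]=-Y$ we get $X(E)=-E$, that is,
$E(t,x)=t^{-1}E(1,\Phi_{-\ln t}\,x)$. Put
\[
r(t,x)=\int_t^\infty E(t',x)\,\frac{dt'}{t'} .
\]
The $\Phi_\sigma$ are isometries of a compact manifold, so each covariant
derivative of $E(t,\cdot)$ is $O(1/t)$. Hence $r$ is smooth. Moreover $\ell(r)=-E$,
$X(r)=-r$, and $tr$ lies between two positive constants. So
$(r,x)\in\R_+\times N$ are global coordinates on $\cH$, and $g(Y,\partial_r)=1$.

By Proposition \ref{fol} we can extend $r$ and $x$ to $M$ as constants along $Y$.
Let $v$ be the parameter of $Y$ measured from $\cH$. Then
$M=\R\times\R_+\times N$ and
\begin{gather*}
Y=\partial_v,\qquad X=v\partial_v-r\partial_r+J,\\
g=2\,dv\,dr+F\,dv^2+2\,\alpha\,dv+\gamma ,
\end{gather*}
where the function $F$ and the $1$-form $\alpha$ on $N$ depend on $r$ but not on $v$.

For the generator $\partial_r$ of $\cH$ one has
$\omega(V)=g(\nabla_V\partial_r,\partial_v)$. This gives $\omega(\partial_r)=0$
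and $\omega(\partial_i)=\frac12\partial_r\alpha_i$. By Lemma \ref{null}(i),
$\partial_r^2\alpha=0$, so $\alpha=\alpha_0+rh$ with $\alpha_0$ and $h$ independent
of $r$. The equation $L_Xg=0$ gives $\alpha-r\partial_r\alpha+L_J\alpha=0$, that is,
\[
L_J\alpha_0=-\alpha_0,\qquad L_Jh=0 .
\]
The isometries $\Phi_\sigma$ preserve $\max|\alpha_0|$. Hence $\alpha_0=0$.

For every $1$-form $h$ on a compact connected Riemannian manifold there is a smooth
function $\Gamma>0$, unique up to a constant factor, such that
\[
K=\Gamma h^\sharp+\grad\Gamma
\]
has zero divergence (\cite[Lemma 2.2]{DL}, \cite[Lemma 1]{KS}). In our case
$\Gamma\circ\Phi_\sigma$ is another such function with the same maximum. So
$J(\Gamma)=0$ and $[J,K]=0$. The substitution $r=\Gamma\rho$ now gives
$X=v\partial_v-\rho\partial_\rho+J$ and
\begin{equation}\label{pre}
g=\Gamma\left(2\,dv\,d\rho+B\,dv^2\right)
+\gamma_{ij}\left(dx^i+\rho K^idv\right)\left(dx^j+\rho K^jdv\right).
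\end{equation}
Here $B=(F-\rho^2|K|^2)/\Gamma$ is a function of $(\rho,x)$ with $X(B)=-2B$.

\subsection{The second null direction}

The metric (\ref{pre}) is not yet of the form (\ref{nhg}), because for $J\neq0$ the
symmetry does not make $B$ quadratic in $\rho$. We follow the method of \cite{KS},
which obtains the identity of \cite{DL,Co} from the Raychaudhuri equation, and
check that it applies to an arbitrary $B$.

The null normals of the submanifolds $v,\rho=\mathrm{const}$ are $\partial_\rho$ and
\[
n=\partial_v-\rho K-\tfrac12B\,\partial_\rho,\qquad g(n,\partial_\rho)=\Gamma .
\]
More generally, consider a graph $\rho=f(x)$ in a hypersurface $v=\mathrm{const}$.
Write its second null normal as $\partial_v+W+\beta\partial_\rho$, with $W$ tangent
to $N$. Orthogonality to the vectors $\partial_i+(\partial_if)\partial_\rho$ gives
$W=-fK-\Gamma\grad f$. The metric induced on every such graph is $\gamma$, so its
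variation along this normal is $L_W\gamma$. The null second fundamental form and
the expansion of the graph are therefore
\begin{equation}\label{exp}
\chi=\tfrac12L_W\gamma,\qquad\theta=-\dv\left(fK+\Gamma\grad f\right).
\end{equation}
For constant $f=\rho$ they are $\chi=-\frac12\rho L_K\gamma$ and $\theta=0$.

The null geodesics that leave $\{v=0,\rho=\rho_0\}$ in the direction $n$ form, near
this submanifold, a smooth null hypersurface. It cuts $v=\varepsilon$ in the graph
of $f_\varepsilon=\rho_0-\frac12\varepsilon B(\rho_0,\cdot)+O(\varepsilon^2)$.
Since $\theta=0$ at $\varepsilon=0$, the Raychaudhuri equation there reads
$\partial_\varepsilon\theta=-|\chi|^2-\Ric(n,n)$. By (\ref{exp}) this is the identity
\begin{equation}\label{ray}
\Ric(n,n)+\tfrac14\rho^2\,|L_K\gamma|^2=-\tfrac12\dv\left(\Gamma\grad B+BK\right),
\end{equation}
valid on $N$ for each fixed $\rho$.

Integrate (\ref{ray}) over $N$. By H2 both terms on the left vanish. So $K$ is a
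Killing field of $\gamma$, and $\dv(\Gamma\grad B+BK)=0$. Multiplying the last
equation by $B$, integrating, and using $\dv K=0$, we find
$\int_N\Gamma|\grad B|^2=0$. Thus $B$ depends only on $\rho$, and $X(B)=-2B$ gives
\[
B=A\rho^2,\qquad A\in\R .
\]

It remains to prove that $K(\Gamma)=0$. The field $n'=n/(\Gamma\rho^2)$ is now the
$g$-gradient of $u=\frac12Av-1/\rho$. The level sets of $u$ are null, and they are
totally geodesic because $\chi=0$. Let $\omega'$ be the form associated with their
generator $n'$. As $n'$ is a null gradient, $\omega'(n')=0$ and
\[
\rho^{-2}\omega'(\partial_i)=g(\nabla_{\partial_i}n',\partial_\rho)
=\tfrac12(L_{n'}g)(\partial_i,\partial_\rho)
=\tfrac12\,g([\partial_i,n'],\partial_\rho)+\tfrac12\,g(\partial_i,[\partial_\rho,n']).
\]
Computing the two brackets gives
\[
\omega'(\partial_i)=-\tfrac12\xi_i,\qquad\xi=d\ln\Gamma+K^\flat/\Gamma .
\]
Hence $d\omega'(n,\partial_i)=\frac12\rho\,(L_K\xi)_i$, and Lemma \ref{null}(i)
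gives $L_K\xi=0$. For $w=K(\ln\Gamma)$ this means
\[
dw=w\,K^\flat/\Gamma .
\]
Along any curve in $N$ this is a homogeneous linear equation for $w$. Since $w$
vanishes at a maximum point of $\Gamma$, it vanishes everywhere.

These computations prove the direct part of our main result.

\begin{thm}\label{main}
Let $(M,g)$ be a spacetime satisfying H1 and H2. Then H3 and H4 hold if and only
if there are global coordinates $(v,\rho,x)\in\R\times\R_+\times N$ in which
\[
Y=\pm\partial_v,\qquad X=v\partial_v-\rho\partial_\rho+J,
\]
\[
g=\Gamma\left(2\,dv\,d\rho+A\rho^2dv^2\right)
+\gamma_{ij}\left(dx^i+\rho K^idv\right)\left(dx^j+\rho K^jdv\right),
\]
where
\begin{itemize}
\item $A$ is a constant and $(N,\gamma)$ is a compact Riemannian manifold,
\item $J$ and $K$ are commuting Killing fields of $\gamma$, possibly zero,
\item $\Gamma$ is a positive function on $N$ with $J(\Gamma)=K(\Gamma)=0$.
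\end{itemize}
\end{thm}

\begin{proof}
The sign of $Y$ accounts for the time reversal in Lemma \ref{escape}. Only the
converse is left, and we may take $Y=\partial_v$. The function
$t=v+\varepsilon/\rho$ satisfies (\ref{tz}) and
\[
g^{-1}(dt,dt)=-\varepsilon(2+A\varepsilon)/(\Gamma\rho^2).
\]
For small $\varepsilon>0$ it is an adapted time, so H3 holds.

The field $T=\rho^{-1}n-\rho\partial_\rho$ is invariant, and $g(T,T)=-2\Gamma$.
Orient $M$ by $T$ and identify $\Sigma$ with $N=\{v=0,\rho=1\}$. Then $T$ projects
to the Killing field $-K-(1+\frac12A)J$, whose time-one flow $\Psi$ preserves volume.

Let $O\subset N$ be the projection of the chronological future of a leaf. It is
open and not empty, and $\Psi(\overline O)\subset O$. The open set
$O\setminus\Psi(\overline O)$ has zero volume, so it is empty. Hence $O$ is closed,
and $O=N$. This is H4.
\end{proof}

\begin{corollary}\label{third}
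Assume H1--H4 and choose the sign of $Y$ so that $Y=\partial_v$. Then $J$ and $K$
are Killing fields of $g$, and so is
\[
Z=\tfrac12Av^2\,\partial_v+(1-A\rho v)\,\partial_\rho-vK .
\]
With $X_0=X-J$ one has
\[
[X,Y]=-Y,\qquad[X,Z]=Z,\qquad[Y,Z]=AX_0-K,
\]
and $J$, $K$ commute with $X$, $Y$, $Z$. If $A\neq0$, the fields $Y$, $Z$ and
$X_0-K/A$ span $so(2,1)$. If $A=0$, the fields $X$, $Y$, $Z$ and $K$ span the
Killing algebra of the Minkowski plane or a central extension of it. The metric
extends smoothly to all $\rho\in\R$, and $\rho=0$ is an extremal Killing horizon of $Y$.
\end{corollary}

\begin{proof}
The field $Z$ is the one known for near-horizon geometries \cite{DL,Co}. Its part
$Z+vK$ preserves $2\,dv\,d\rho+A\rho^2dv^2$, and the Lie derivative of $\rho\,dv$
along it is $dv$. The resulting term in $L_Zg$ is cancelled by that of $-vK$, since
$K$ preserves $\gamma$ and $\Gamma$. The brackets are computed directly. Finally,
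(\ref{nf}) is non-degenerate for all $\rho$, one has $g(Y,\cdot)=\Gamma\,d\rho$ at
$\rho=0$, and $g(Y,Y)=O(\rho^2)$.
\end{proof}

\begin{remark}
For $J=K=0$ assumption II holds, $g$ is a warped product with leaves of constant
curvature, and $Z$ is tangent to the leaves. This is the structure that the
solutions of the tortoise equation have in \cite{SVV}.
\end{remark}

\begin{remark}\label{special}
Every metric (\ref{nhg}) with a compact cross-section satisfies H1, H3 and H4 in
the region $r>0$. Indeed, its leaves are timelike, so Lemma \ref{leaves} applies.
Also, $t=v+\varepsilon/r$ has
$g^{-1}(dt,dt)=r^{-2}\left(-2\varepsilon+\varepsilon^2(|h|^2-F_0)\right)$, and so it
is an adapted time for small $\varepsilon>0$.
\end{remark}

\section{Solutions of the Einstein equations}\label{ein}

In the coordinate $r=\Gamma\rho$ the metric (\ref{nf}) has the form (\ref{nhg}), with
\[
h=(K^\flat-d\Gamma)/\Gamma,\qquad F_0=A/\Gamma+|K|^2/\Gamma^2 .
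\]
For such metrics the equation $\Ric=\Lambda g$ is known \cite{KL,DL} to be
equivalent to
\begin{equation}\label{he}
\Ric_\gamma=\tfrac12\,h\otimes h-\tfrac12L_{h^\sharp}\gamma+\Lambda\gamma,\qquad
F_0=\tfrac12|h|^2-\tfrac12\dv h+\Lambda .
\end{equation}
By Theorem \ref{main}, the known results on this system apply to all Einstein
metrics satisfying H1, H3 and H4.

\subsection{Arbitrary dimension}

Since $\dv K=0$ and $K(\Gamma)=0$, the second equation in (\ref{he}) becomes
\[
A=\tfrac12\Delta\Gamma-\frac{|K|^2}{2\Gamma}+\Lambda\Gamma .
\]
As in \cite{DL}, we integrate it over $N$. For $\Lambda\leq0$ we find $A<0$, unless
$\Lambda=0$ and $K=0$. In that case $A=0$, $\Gamma$ is constant and $h=0$. This proves:

\begin{proposition}
Let $\Ric=\Lambda g$ with $\Lambda\leq0$, and assume H1, H3 and H4. Then either $g$
has a Killing algebra $so(2,1)$ containing $Y$, or $\Lambda=0$ and $g$ is the
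product of a flat Lorentzian half-plane and a compact Ricci-flat manifold.
\end{proposition}

\subsection{Dimension four}

The solutions of (\ref{he}) on compact orientable surfaces are known. In positive
genus $h=0$ \cite{DKLS}. On the sphere either $h=0$, or $(\gamma,h)$ are the horizon
data of an extremal Kerr metric with cosmological constant $\Lambda$
\cite[Theorem 1.2]{DL}. If $h=0$, then $K=0$ and $\Gamma$ is constant. Together with
Theorem \ref{main} this gives the following list.

\begin{proposition}
Let $g$ be a Lorentzian $4$-metric with $\Ric=\Lambda g$ that satisfies H1, H3 and
H4. Up to a double covering, $g$ is one of the following, with $\rho>0$:
\begin{itemize}
\item the product of $2\,dv\,d\rho+\Lambda\rho^2dv^2$ and a compact surface of
constant curvature $\Lambda$,
\item the near-horizon geometry of an extremal Kerr metric with cosmological
constant $\Lambda$.
\end{itemize}
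In particular, if $g$ is Ricci-flat and not flat, it is the metric of \cite{BH},
\[
g=P\left(2\,dv\,d\rho-\rho^2dv^2+\frac{dx^2}{1-x^2}\right)+Q\,(d\varphi+\rho\,dv)^2,
\]
\[
P=m^2(1+x^2),\qquad Q=\frac{4m^2(1-x^2)}{1+x^2},
\]
with $Y=\pm\partial_v$ and $X=v\partial_v-\rho\partial_\rho+j\partial_\varphi$. Here
$|x|\leq1$, the angle $\varphi$ has period $2\pi$, and $m>0$, $j\in\R$ are constants.
\end{proposition}

\begin{remark}
Both parts of assumption II can fail for the last metric. The Gram determinant of
$X$ and $Y$ is $\rho^2P\,[\,j(2-j)Q-P\,]$. For $j=0$ the leaves are timelike, and
$\mathcal{D}^\bot$ is the common kernel of $dv$ and $P\,d\rho+Q\rho\,d\varphi$. It is
not integrable, because $Q/P$ depends on $x$. For $j=1$ the leaves are timelike near
the poles and spacelike near the equator, and some leaves in between are degenerate.
\end{remark}

\section{The role of compactness and causality}\label{sharp}

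\paragraph{A complete space of leaves is not enough.}
Consider the Ricci-flat plane wave
\[
g=2\,dv\,d\rho+\frac{x^2-y^2}{4\rho^2}\,d\rho^2+dx^2+dy^2,\qquad\rho>0,
\]
with $Y=\partial_v$ and $X=v\partial_v-\rho\partial_\rho$. It belongs to the family
with null $Y$ in \cite{SVV}. Its leaves are timelike, and the space of leaves is the
Euclidean plane. The function $t=v+(4+x^2+y^2)/(4\rho)$ is an adapted time, since
$g^{-1}(dt,dt)=-(2+\frac12x^2)/\rho^2$.

The Bel--Robinson tensor is a non-zero constant multiple of $(d\rho/\rho)^4$. So
$W(\ln\rho)$ is constant for every Killing field $W$, and $g(Y,W)=W(\rho)$ vanishes
whenever $W$ is a commutator of Killing fields. The field of Corollary \ref{third}
satisfies $Z=[X,Z]$ and $g(Y,Z)=\Gamma\neq0$ at $v=0$. No such field exists here.

\paragraph{Condition H3 cannot be omitted from Theorem \ref{main}.}
Take the three-dimensional G\"odel metric
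\[
g_0=\frac{dt^2+dz^2}{z^2}-\vartheta^2,\qquad
\vartheta=d\varphi+\sqrt2\,\frac{dt}{z},\qquad\varphi\in\R/2\pi\mathbb{Z},
\]
with $G$ acting on $(t,z)$ as in (\ref{tz}). Its leaves $\varphi=\mathrm{const}$ are
timelike, and $\Ric=\vartheta^2$ is positive on all null vectors. For small
$\varepsilon\neq0$ the invariant metric $g=e^{2\varepsilon\cos\varphi}g_0$ has the same
two properties, so it satisfies H1, H2 and H4.

The scalar curvature of $g$ is $-1+6\varepsilon\cos\varphi+O(\varepsilon^2)$. At a
point where its differential is not zero, every Killing field is tangent to the leaf.
If there were three independent Killing fields, a non-zero one would vanish at this
point. It would act as a boost on the tangent plane of the leaf. This would force
$\Ric(\ell,\ell)=0$ for the null vectors $\ell$ of that plane, a contradiction. So the
full Killing algebra of $g$ is $\mathcal{G}_2$.

This example is not Einstein. We do not know whether Einstein metrics satisfying H1
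must have a third Killing field when H3 or H4 fails.

\end{document}
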